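# Quantile Regression Is Nearly Minimax over Every Convex Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantile regression under a general constraint and ask when it is optimal and what it requires of the errors. Least squares can miss the minimax rate over a convex set by a power of the sample size $n$. We show that quantile regression, judged by its excess check risk, never does. Over every closed convex subset of $[0,1]^n$, with no entropy or moment condition, its worst-case risk is within a factor $C\log n$ of the minimax risk, and this factor cannot be improved. Versions hold for nonconvex sets and for random designs. We then show that the usual lower bound on the error density can be dropped when the risk is averaged over quantile levels. For arbitrary independent responses in $[0,1]$ whose quantile vectors lie in a convex set, quantile regression estimates all $n$ distributions within the standard least squares risk bound for their means. In particular, quantile trend filtering of every order estimates the distributions at the minimax rate in the Cramér and Wasserstein distances.

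**Keywords:** Nonparametric quantile regression, minimax optimality, distributional regression, trend filtering.

## 1 Introduction

### 1.1 Introduction

Let $y\in\mathbb R^n$ have independent coordinates with distribution functions $F_1,\dots,F_n$. Fix $\tau\in(0,1)$, and suppose that a vector $\theta^*$ of $\tau$-quantiles is known to lie in a set $K$. With $\rho_\tau(x)=\max\{\tau x,(\tau-1)x\}$, the constrained quantile sequence estimator (CQSE) is

$$\hat\theta_K\in\arg\min_{\theta\in K}\sum_{i=1}^n\rho_\tau(y_i-\theta_i).$$

Its natural loss is the excess check risk

$$M_\tau(\theta)=\sum_{i=1}^nE\{\rho_\tau(y_i-\theta_i)-\rho_\tau(y_i-\theta_i^*)\}=\sum_{i=1}^n\int_{\theta_i^*}^{\theta_i}\{F_i(t)-\tau\}\,dt, \tag{1}$$

which is finite even if $y$ has no moments.

Madrid Padilla and Chatterjee (2022), hereafter MPC, bound $M_\tau(\hat\theta_K)$ by a local Rademacher width. Their Assumption A asks each $F_i$ to grow linearly near $\theta_i^*$. Under it, they recover the Gaussian rates for trend filtering, total variation denoising and the lasso.

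Two basic questions remain. The first is whether the CQSE is optimal beyond such examples. The analogy with least squares suggests that it should fail on large classes. The second is whether Assumption A is needed, particularly when the number of quantile levels grows with $n$, a setting that MPC leave open. This paper addresses both questions for general convex sets.

### 1.2 Notation

We write $\|\cdot\|$ for the Euclidean norm, $\mathbf 1$ for the vector of ones, and $\xi$ for a vector of independent Rademacher signs. Put $RW(K)=E\sup_{v\in K}\xi^\top v$, and for $f\ge0$ define the offset width

$$\Gamma(K,f)=\sup_{\theta\in K}E\sup_{v\in K}\{\xi^\top(v-\theta)-f\|v-\theta\|^2\}.$$

Thus $\Gamma(K,0)=RW(K)$. Let $\psi(x)=\min\{x^2,|x|\}$ and $\Delta^2(v)=\sum_i\psi(v_i)$. Let $\mathrm{TV}^{(r)}(\theta)=n^{r-1}\|D^{(r)}\theta\|_1$, where $D^{(r)}$ takes differences of order $r$. The Wasserstein distance of order one is $W_1$.

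Losses are summed over $i$, not averaged. The constants $c,C$ may change between lines. They depend only on $\tau$ in results about a single level, and are otherwise absolute unless indicated. All estimators are assumed measurable.

### 1.3 Summary of Results

1. **Optimality over every convex set.** The worst-case risk of the CQSE, the minimax risk and the offset width agree up to a factor $C\log(en)$ (Theorem 1). Versions hold for nonconvex sets and for random designs (Theorems 1 and 3).
2. **The logarithm is necessary.** At the median, the largest ratio of the first two quantities over convex sets has exact order $\log n$ (Theorem 2).
3. **No density condition is needed across levels.** The level-averaged risk obeys the least squares bound at the mean vector (Theorem 4). This is minimax up to $C\log(en)$ for every convex set containing the constants (Theorem 5).
4. **Trend filtering.** Quantile trend filtering attains the minimax rate $n^{-2r/(2r+1)}$ for entire distributions, with no logarithmic loss (Corollary 6).

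### 1.4 Related Literature

Empirical risk minimization can be suboptimal on large classes (Birgé and Massart, 1993). Convex constrained least squares can lose a factor of order $\sqrt n$ (Zhang, 2013; Chatterjee, 2014). It is also polynomially suboptimal for convex regression in dimension five and above (Kur et al., 2024).

General results for the check loss, such as those of Steinwart and Christmann (2011), Chinot et al. (2020) and MPC, are upper bounds whose optimality is checked in examples. Rademacher lower bounds are familiar when the model may be misspecified. For squared loss, however, the well-specified problem can be polynomially easier (Rakhlin et al., 2017). All our lower bounds use well-specified models. A qualitative precursor is Bartlett et al. (1996), who characterize learnability under observation noise by the fat-shattering dimension.

The idea of comparing a width with estimation risks summed over noise levels appears in Pathak and Zhivotovskiy (2026) and Zadik (2026); see Liu and Zadik (2026) for Bernoulli processes. Proposition B.1 is an elementary relative of these results, adapted to the check loss. It combines Fano's inequality with the $\ell_1+\ell_2$ chaining used for Bernoulli processes (Talagrand, 2021). Offset widths come from Liang et al. (2015).

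For distributional regression, Henzi et al. (2021) treat the isotonic case. Madrid Padilla, Madrid Padilla and Chatterjee (2025) treat convex constraints on the vectors $(F_i(t))_{i\le n}$. Constraints on quantile vectors are different: when the errors have atoms, smooth quantile curves can give discontinuous sections $i\mapsto F_i(t)$. Recent fast rates for quantile methods retain a growth or curvature condition (Ghoshal and Chatterjee, 2026; Kuang et al., 2026). We use the known link between the check loss and the continuous ranked probability score (Laio and Tamea, 2007), and rearrangement of quantile curves (Chernozhukov et al., 2010).

## 2 Main Results

### 2.1 Assumption

Unless stated otherwise, $K\subset[0,1]^n$ is nonempty and compact. This bounds the quantiles but not the responses.

**Assumption G($f$).** For all $i$ and all $x\in[0,1]$,
$$\int_{\theta_i^*}^x\{F_i(t)-\tau\}\,dt\ge f(x-\theta_i^*)^2.$$

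For $f=0$ there is no restriction. Assumption A of MPC, with constants $(\underline f,L)$ and $F_i(\theta_i^*)=\tau$, implies G($f$) with $f=\underline f\min\{1,L\}/2$.

Let $\mathcal P(K,f)$ be the set of product laws that have a $\tau$-quantile vector in $K$ and satisfy G($f$). Define

$$\mathcal U(K,f)=\sup_{\mathcal P(K,f)}EM_\tau(\hat\theta_K),\qquad \mathcal R(K,f)=\inf_{\tilde\theta}\sup_{\mathcal P(K,f)}EM_\tau(\tilde\theta).$$

The infimum is over all estimators, which may be randomized and need not take values in $K$. The results hold for every way of breaking ties in $\hat\theta_K$. Put $\kappa=\tau(1-\tau)/(2e)$.

### 2.2 Results for a Single Quantile Level

**Theorem 1.** *Let $0\le f\le\kappa$.*

*(i) If $K$ is convex, or if $f=0$, then*
$$\mathcal R(K,f)\le\mathcal U(K,f)\le16\,\Gamma(K,f)\le C\log(en)\,\mathcal R(K,f).$$

*(ii) For arbitrary $K$ and $f>0$,*
$$\mathcal U(K,f)\le C\log(en)\,\mathcal R(K,f/C)+C/f.$$

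**Remark 1.** The CQSE does not use $f$, so it is nearly minimax for all $f\in[0,\kappa]$ at once. Part (i) covers bounded convex, isotonic and Lipschitz regression in every dimension and on every fixed design. Part (ii) covers bounded classes of trees, sparse models and neural networks.

**Theorem 2.** *Let $\tau=1/2$. For every sufficiently large $n$, there is a compact convex $K\subset[0,1]^n$ such that*
$$\mathcal U(K,f)\ge c\log(n)\,\mathcal R(K,f)>0\qquad\text{for all }f\in[0,\kappa].$$

### 2.3 Result for Random Designs

Let $\mathcal G$ be a class of measurable functions $\mathcal X\to[0,1]$. For measurability, assume that points of $\mathcal X$ are measurable, and that every member of $\mathcal G$ is a pointwise limit of a sequence from a fixed countable subclass.

We observe $n$ independent copies of $(X,Y)$. The law of $X$ is arbitrary, some $g^*\in\mathcal G$ is a conditional $\tau$-quantile function, and G($f$) holds conditionally on $X$. The loss of $g$ is $nE\{\rho_\tau(Y-g(X))-\rho_\tau(Y-g^*(X))\}$. Let $\mathcal U_n(\mathcal G,f)$ be the worst-case risk of an empirical check loss minimizer over $\mathcal G$, and let $\mathcal R_n(\mathcal G,f)$ be the minimax risk. Both worst cases include the law of $X$.

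**Theorem 3.** *Let $0\le f\le\kappa$. If $\mathcal G$ is convex, or if $f=0$, then*
$$\mathcal U_n(\mathcal G,f)\le C\log(en)\,\mathcal R_n(\mathcal G,f).$$

### 2.4 Results for Many Quantile Levels

At a fixed level, fast rates require a growth condition. Indeed, Proposition B.1(c) gives $\mathcal R(K,0)\ge c\sqrt n$ whenever $K$ contains $0$ and $\mathbf 1$. This obstruction disappears on averaging over levels.

From now on the $F_i$ are arbitrary. Let $Q_i(\tau)$ be $\inf\{t:F_i(t)\ge\tau\}$, clipped to $[0,1]$, and define $M_\tau$ by (1) with $\theta^*=Q(\tau)$. Let $\nu$ be a probability measure on $(0,1)$ such that, for some $A>0$ and $h\in[0,1]$,

$$\nu(I)\le A(|I|+h)\quad\text{for every interval }I. \tag{2}$$

The uniform law on $(0,1)$ has $A=1$ and $h=0$. The uniform law on $\{k/(m+1):1\le k\le m\}$ has $A=2$ and $h=1/(m+1)$. Put $\mu=\int Q(\tau)\,d\nu(\tau)$.

**Theorem 4.** *Let $K$ be convex, and let $\mathrm{pen}$ be a continuous convex function on $K$. Let $\hat\theta(\cdot)$ be a $K$-valued estimator and $\theta^\circ(\cdot)$ a fixed measurable $K$-valued function. Suppose that the objective*
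$$\int\Big[\sum_i\rho_\tau\{y_i-\theta_i(\tau)\}+\mathrm{pen}\{\theta(\tau)\}\Big]d\nu(\tau)$$
*is almost surely no larger at $\hat\theta$ than at $\theta^\circ$. Then*
$$\begin{aligned}E\int M_\tau\{\hat\theta(\tau)\}\,d\nu\le{}&2\int\big[M_\tau\{\theta^\circ(\tau)\}+\mathrm{pen}\{\theta^\circ(\tau)\}\big]d\nu+\frac{nAh^2}4\\&+E\sup_{v\in K}\Big\{4\xi^\top(v-\mu)-\frac{\|v-\mu\|^2}{8A}-2\,\mathrm{pen}(v)\Big\}.\end{aligned}$$

The theorem covers separate fits at each level. It also covers joint fits with noncrossing constraints, provided that $\theta^\circ$ does not cross.

To interpret it, let $y\in[0,1]^n$ and let $\nu$ be uniform on $(0,1)$, so that $\mu=Ey$. Let $\hat F_i$ be the distribution function of $\hat\theta_i(U)$, where $U$ is uniform. If $Q(\tau)\in K$ for all $\tau$, then Theorem 4 and Lemma D.1 give, for the CQSE,

$$E\sum_iW_1^2(\hat F_i,F_i)\le E\sum_i\int(\hat F_i-F_i)^2\le2E\sup_{v\in K}\Big\{4\xi^\top(v-\mu)-\frac{\|v-\mu\|^2}8\Big\}. \tag{3}$$

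The integral is the squared Cramér distance, which equals the excess continuous ranked probability score. Up to constants, the right side is the standard risk bound for least squares at $\mu$ under Rademacher noise.

**Remark 2.** Bound (3) is adaptive. Its right side is at most $64E\|\Pi\xi\|^2$, where $\Pi$ projects onto the tangent cone of $K$ at $\mu$. By Jensen's inequality, this is at most $32\pi$ times the statistical dimension of that cone.

Let $\bar{\mathcal R}(K)$ be the minimax value of $E\int_0^1M_\tau\{\tilde\theta(\tau)\}\,d\tau$ over product laws on $[0,1]^n$ with $Q(\tau)\in K$ for all $\tau$. By Lemma D.1, it is half the minimax risk in summed squared Cramér distance. Let $\bar{\mathcal U}(K)$ be the corresponding worst-case risk of the CQSE fitted at every level.

**Theorem 5.** *If $K$ is convex and contains $0$ and $\mathbf 1$, then*
$$\bar{\mathcal R}(K)\le\bar{\mathcal U}(K)\le128\,\Gamma(K,1)\le C\log(en)\,\bar{\mathcal R}(K).$$

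Theorems 1 and 5 together show that, for such $K$ and up to a logarithm, estimating the whole distributions with no density condition is as hard as estimating one quantile under G($\kappa$).

### 2.5 Result for Quantile Trend Filtering

Fix $r\ge1$ and $n>r$. Consider the following estimators, both restricted to $[0,1]^n$.

- **Penalized.** At each level, minimize $\sum_i\rho_\tau(y_i-\theta_i)+\lambda\,\mathrm{TV}^{(r)}(\theta)$, where $\lambda=\lambda_rn^{1/(2r+1)}$ for a large enough constant $\lambda_r$. Put $\bar V=\int\mathrm{TV}^{(r)}\{Q(\tau)\}\,d\nu$.
- **Constrained and noncrossing.** For finitely supported $\nu$, minimize the $\nu$-averaged check loss over noncrossing families with $\mathrm{TV}^{(r)}\{\theta(\tau)\}\le V(\tau)$, where $V(\tau)\ge\mathrm{TV}^{(r)}\{Q(\tau)\}$. Put $\bar V=\int V\,d\nu$. Apart from the box, this is the multiple quantile estimator of MPC.

**Corollary 6.** *For arbitrary independent responses, both estimators satisfy*
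$$\frac1nE\int M_\tau\{\hat\theta(\tau)\}\,d\nu\le C_r(\bar V+A)\,n^{-2r/(2r+1)}+\frac{Ah^2}4.$$
*Conversely, fix $V>0$ and consider product laws on $[0,1]^n$ with $\sup_\tau\mathrm{TV}^{(r)}\{Q(\tau)\}\le V$. For large $n$, every estimator $(\tilde F_i)$ satisfies*
$$\sup\frac1nE\sum_iW_1^2(\tilde F_i,F_i)\ge c_{r,V}\,n^{-2r/(2r+1)}.$$

Thus the number $m$ of equally spaced levels may grow arbitrarily fast, and the grid term is of no larger order than the main term once $m\ge n^{r/(2r+1)}$. For $r=1$, responses in $[0,1]$ and $\nu$ uniform on $(0,1)$, the penalized estimator has $\bar V=\sum_iW_1(F_i,F_{i+1})$.

### 2.6 Result for Unbounded Constraint Sets

Averaging over levels also works without a box. In this subsection the quantiles are not clipped.

**Proposition 7.** *Let $\nu$ be uniform on $[a,b]$, where $0<a-\eta<a<b<b+\eta<1$. Suppose that $Q_i(b+\eta)-Q_i(a-\eta)\le1$ for all $i$. Let $K\subset\mathbb R^n$ be closed and convex and contain $Q(\tau)$ for $\tau\in[a,b]$. Then the CQSE satisfies, for all $t>0$,*
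$$\int\mathrm{pr}\big[M_\tau\{\hat\theta(\tau)\}>t^2\big]\,d\nu\le\frac2{t^2}RW\big(K\cap\{v:\Delta^2(v-\mu)\le C't^2\}\big),$$
*where $C'=8/(b-a)+2/\eta$.*

The right side has the form of the general bound of MPC. Here an upper bound on an interquantile range replaces their Assumption A.

## 3 Proof Ideas

### 3.1 Theorems 1, 3 and 5

Up to scaling, the check loss is the negative log-likelihood of asymmetric Laplace noise at every scale $\sigma$. At scale $\sigma$, the excess risk is at least of order $\sigma$ times the Kullback–Leibler divergence. By Fano's inequality, a minimax risk $\mathcal R$ limits the local entropy at that scale to about $\mathcal R/\sigma$. The corresponding step of a chaining argument then costs about $\sigma\cdot\mathcal R/\sigma=\mathcal R$. Assumption G($f$) allows all small scales, and $\log_2n$ steps suffice.

### 3.2 Theorem 2

We use a Hölder class of exponent $1/2$ on a tree. Its width has order $\sqrt n\log n$. We construct an estimator with risk $O(\sqrt n)$ under every independent noise law. On a cone over this class, the CQSE pays the full width.

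### 3.3 Theorem 4

For each $t$, the quantity $|F_i(t)-\tau|$ is small for only a small set of levels. The level-averaged risk therefore has quadratic curvature for every $F_i$. After symmetrization and contraction, all levels can share one sign vector. The random term then depends only on $\int\theta(\tau)\,d\nu$, which lies in $K$ by convexity. No entropy bound for the family of quantile curves is needed.

## 4 Discussion

Optimality in Theorems 1, 3 and 5 refers to the excess check risk and to the worst case over error laws. We do not claim optimality for squared error, or for one prescribed smooth error law. Sharply concentrated errors drive the lower bounds, and Assumption A permits them.

Theorem 2 shows that the offset width does not determine the minimax risk up to constants. Finding a quantity that does, and an efficient estimator attaining it, remains open. Dependent responses are also not treated here.

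## Appendix A. Preliminary Facts

**(F1)** If $K$ is convex and $a\ge1$, then $\Gamma(K,f/a)\le a\Gamma(K,f)$. Indeed, $\delta\in K-\theta$ implies $\delta/a\in K-\theta$, and
$$\xi^\top\delta-(f/a)\|\delta\|^2=a\{\xi^\top(\delta/a)-f\|\delta/a\|^2\}.$$

**(F2)** If $Z=\sup_{\delta\in S}\xi^\top\delta$ and $\|\delta\|\le t$ on $S$, then $\mathrm{pr}(Z>EZ+x)\le e^{-x^2/(8t^2)}$ for $x>0$ (Boucheron et al., 2013, Theorem 6.10).

**(F3)** If $|\log(dP/dP')|\le\epsilon$, then $\mathrm{KL}(P\|P')\le\psi(\epsilon)$. The bound $\epsilon$ is immediate. Hoeffding's lemma gives $1=E_P(dP'/dP)\le\exp(-\mathrm{KL}+\epsilon^2/2)$, which yields the other bound.

Write $\hat M_\tau(v)=\sum_i\{\rho_\tau(y_i-v_i)-\rho_\tau(y_i-\theta_i^*)\}$.

**Lemma A.1.** *Let $K$ be bounded, $g:K\to\mathbb R$ bounded, and $\phi_1,\dots,\phi_n$ 1-Lipschitz. Then*
$$E\sup_{v\in K}\Big\{\sum_i\xi_i\phi_i(v_i)-g(v)\Big\}\le E\sup_{v\in K}\{\xi^\top v-g(v)\}, \tag{4}$$
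$$E\sup_{v\in K}\{2(M_\tau-\hat M_\tau)(v)-g(v)\}\le E\sup_{v\in K}\{4\xi^\top(v-\theta^*)-g(v)\}. \tag{5}$$

*Proof.* These are the standard contraction and symmetrization arguments with an offset, as in MPC. Condition on all signs but $\xi_i$, and call the remaining terms $B(v)$. The conditional expectation on the left of (4) is
$$\tfrac12\sup_{v,v'}\{B(v)+B(v')+\phi_i(v_i)-\phi_i(v_i')\}.$$
Bound the last difference by $|v_i-v_i'|$, and drop the absolute value by symmetry in $(v,v')$. Repeating this for each $i$ proves (4).

For (5), introduce an independent copy of $y$ and random signs. Splitting $g$ equally between the two samples bounds the left side by
$$E\sup_v\Big[4\sum_i\xi_i\{\rho_\tau(y_i-v_i)-\rho_\tau(y_i-\theta_i^*)\}-g(v)\Big].$$
Now apply (4) given $y$, and use $E\xi^\top\theta^*=0$. ∎

## Appendix B. Proofs of Theorems 1 and 3

### B.1 From Estimation Risks to Widths

Put $d_\sigma(u,v)=\Delta\{(u-v)/\sigma\}$. This is a metric, since $\sqrt\psi$ is concave and increasing on $[0,\infty)$ and vanishes at zero. Also $d_{\sigma/2}\le2d_\sigma$ and $d_\sigma(u,v)\le\|u-v\|/\sigma$.

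A *$\sigma$-experiment* on $K$ is a family of laws $(P_\theta)_{\theta\in K}$, on any sample space, with $\mathrm{KL}(P_\theta\|P_{\theta'})\le4d_\sigma^2(\theta,\theta')$. Its *cost* is
$$\sigma\inf_{\tilde\theta}\sup_{\theta\in K}E_\theta\,d_\sigma^2(\tilde\theta,\theta),$$
where randomized estimators are allowed.

**Proposition B.1.** *Let $K\subset\mathbb R^n$ be bounded. Let $\sigma_0>0$, $\sigma_j=2^{-j}\sigma_0$ and $J=\lceil\log_2n\rceil$. Suppose that for $0\le j\le J$ there is a $\sigma_j$-experiment with cost $L_j$, and put $H=\sigma_0+\sum_{j\le J}L_j$. There is an absolute constant $C_0\ge1$ such that the following hold.*

*(a) For $\theta\in K$ and $t>0$, we have $RW\{v\in K:\|v-\theta\|\le t\}\le C_0(t^2/\sigma_0+H)$.*

*(b) $\Gamma(K,4C_0/\sigma_0)\le CH$.*

*(c) If $K$ contains two points at Euclidean distance $\sigma_0$, then $\sigma_0\le16e^4L_0$.*

*Proof.* Write $d_j=d_{\sigma_j}$, $B_j(u,s)=\{v\in K:d_j(u,v)\le s\}$ and $k_j=1+8L_j/\sigma_j$.

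**Step 1: entropy.** In experiment $j$, some estimator has $E_\theta d_j^2(\tilde\theta,\theta)\le k_j/8$ for all $\theta$. By Markov's inequality, it is within $\sqrt{k_j}/2$ of $\theta$ with probability at least $1/2$.

Let $u\in K$ and $s\ge1$. Take $N$ points of $B_j(u,s)$ with pairwise distances greater than $\sqrt{k_j}$. The estimator identifies each of them with probability at least $1/2$. Under the uniform prior, the mutual information is at most $\max_v\mathrm{KL}(P_v\|P_u)\le4s^2$. Fano's inequality gives
$$\log N\le8s^2+2\log2\le10s^2.$$
A maximal separated set is therefore a $\sqrt{k_j}$-net of $B_j(u,s)$ with at most $e^{10s^2}$ points.

**Step 2: chaining.** Put $s=\max\{1,t/\sigma_0\}$, so that the set in (a) lies in $B_0(\theta,s)$. Let $N_0$ be the net of this ball, and link $\theta$ to each of its points. Given $N_{j-1}$, link each $u\in N_{j-1}$ to the points of the net of
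$$B_j\big(u,2\sqrt{k_{j-1}}\big)\supset B_{j-1}\big(u,\sqrt{k_{j-1}}\big).$$
Let $N_j$ be the union of these nets. Every $v\in B_0(\theta,s)$ then has a chain of links $\theta,v_0,\dots,v_J$ with $d_j^2(v,v_j)\le k_j$.

Put $e_j=10s^2+40\sum_{l<j}k_l$. Stage $j$ has at most $\exp(e_j)$ links, and each increment $\delta$ satisfies $\Delta^2(\delta/\sigma_j)\le e_j$. Split $\delta$ according to whether $|\delta_i|\le\sigma_j$. The small coordinates have Euclidean norm at most $\sigma_j\sqrt{e_j}$, and the others have $\ell_1$ norm at most $\sigma_je_j$. The sub-Gaussian maximal inequality gives $E\max_\delta\xi^\top\delta\le3\sigma_je_j$. Moreover,
$$\sum_j\sigma_je_j\le20\sigma_0s^2+40\sum_j\sigma_jk_j,\qquad \sum_j\sigma_jk_j\le8H.$$
Since $|x|\le1+\psi(x)$, the remainder satisfies $\|v-v_J\|_1\le\sigma_J(n+k_J)\le9H$. Adding these bounds proves (a).

**Step 3: peeling.** Let $t_m^2=2^m\sigma_0^2$, and let $Z_m$ be the supremum of $\xi^\top(v-\theta)$ over $v\in K$ with $\|v-\theta\|\le t_m$. If $t_{m-1}<\|v-\theta\|\le t_m$, then (a) gives
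$$\xi^\top(v-\theta)-\frac{4C_0}{\sigma_0}\|v-\theta\|^2\le C_0H+\Big(Z_m-EZ_m-\frac{C_0t_m^2}{\sigma_0}\Big)_+.$$
By (F2), the last term has mean at most $4\sigma_0e^{-2^m/8}$. Summing over $m\ge1$ and adding $EZ_0\le2C_0H$ proves (b).

**Step 4: two points.** The two points in (c) have $d_0$-distance one, so their divergence is at most $4$. By the Bretagnolle–Huber inequality, every test between them has an error probability of at least $e^{-4}/4$. An error of the nearest-point test forces $d_0^2(\tilde\theta,\theta)\ge1/4$. This proves (c). ∎

**Corollary B.2.** *Let $K$ be bounded and $\bar\sigma\in(0,\infty]$. Suppose that for each finite $\sigma\in(0,\bar\sigma]$ there is a $\sigma$-experiment with cost at most $L$. If $K$ is convex, or if $\bar\sigma=\infty$, then $\Gamma(K,1/\bar\sigma)\le CL\log(en)$.*

*Proof.* The claim is trivial for a singleton. Otherwise choose two points at distance $D\ge\mathrm{diam}(K)/2$. If $D\le\bar\sigma$, apply (a) and (c) with $\sigma_0=D$ and $t=2D$, and use $\Gamma\le RW$. If $D>\bar\sigma$, convexity provides two points at distance $\bar\sigma$. Apply (b) and (c) with $\sigma_0=\bar\sigma$, followed by (F1). ∎

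### B.2 Proof of Theorem 1

Since $\hat M_\tau(\hat\theta_K)\le0$, inequality (5) with $g=M_\tau$ gives
$$EM_\tau(\hat\theta_K)\le E\sup_{v\in K}(M_\tau-2\hat M_\tau)(v)\le4\Gamma(K,f/4). \tag{6}$$
In case (i), this is at most $16\Gamma(K,f)$, by (F1) or because $f=0$.

For the lower bound, let $y_i$ have the asymmetric Laplace density
$$\frac{\tau(1-\tau)}\sigma\exp\{-\rho_\tau(y-\theta_i)/\sigma\}.$$
Its $\tau$-quantile is $\theta_i$. The log density is $(1/\sigma)$-Lipschitz in $\theta_i$, so these laws form a $\sigma$-experiment by (F3).

The density is at least $2\kappa/\sigma$ within distance $\sigma$ of $\theta_i$. Integrating twice, and using convexity beyond that distance, the $i$th term of (1) at $\theta_i+\delta$ is at least
$$\kappa\min\{\delta^2/\sigma,|\delta|\}=\kappa\sigma\psi(\delta/\sigma). \tag{7}$$
Hence G($f$) holds whenever $f\le\kappa$ and $\sigma\le\kappa/f$. For these $\sigma$, the cost is at most $\mathcal R(K,f)/\kappa$.

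Corollary B.2 now gives $\Gamma(K,f/\kappa)\le C\log(en)\mathcal R(K,f)$. Together with (F1) when $f>0$, this proves (i).

For (ii), apply Proposition B.1(b) with $\sigma_0=16C_0/f$. By (7), each cost is at most $\mathcal R(K,\kappa/\sigma_0)/\kappa$. Combine the resulting bound on $\Gamma(K,f/4)$ with (6). ∎

### B.3 Proof of Theorem 3

For $x\in\mathcal X^n$, let $K_x=\{(g(x_i))_{i\le n}:g\in\mathcal G\}$. Put
$$\ell_g=\rho_\tau\{Y-g(X)\}-\rho_\tau\{Y-g^*(X)\},\qquad m_g(X)=E(\ell_g\mid X).$$
An empirical minimizer has $\sum_i\ell_{\hat g}(X_i,Y_i)\le0$. Its loss is therefore at most
$$\sup_g\Big\{nEm_g-2\sum_im_g(X_i)\Big\}+2\sup_g\sum_i\{m_g(X_i)-2\ell_g(X_i,Y_i)\}.$$
By (6), applied given the design, the second term has mean at most $8\sup_x\Gamma(K_x,f/4)$.

For the first term, introduce an independent design and use the identity $m'-2m=\frac32(m'-m)-\frac12(m'+m)$. Symmetrization bounds its mean by $E\sup_g\sum_i(3\xi_i-1)m_g(X_i)$. Each $m_g(X_i)$ is a 1-Lipschitz function of $g(X_i)$ and is at least $f\{g(X_i)-g^*(X_i)\}^2$. By (4), this mean is at most $3\sup_x\Gamma(K_x,f/3)$. Hence
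$$\mathcal U_n(\mathcal G,f)\le11\sup_x\Gamma(K_x,f/4).$$

Now fix $x$. Draw $X$ by choosing one of its $n$ entries uniformly, and add Laplace noise of scale $\sigma\le\kappa/f$ to $g(X)$. The law of the sample depends only on the corresponding $\theta\in K_x$, and the divergence between two such laws is at most $d_\sigma^2$. By (7), this experiment has cost at most $\mathcal R_n(\mathcal G,f)/\kappa$. Corollary B.2 and (F1) finish the proof. ∎

## Appendix C. Proof of Theorem 2

It suffices to treat $n=16^J$, since extra coordinates can be fixed at zero. Arrange the indices as the leaves of a 16-ary tree. A node $I$ at depth $j$ is a set of $16^{J-j}$ indices.

### C.1 An Estimator for the Tree Class

**Lemma C.1.** *Let $\mathcal H$ consist of all $\theta\in[0,1]^n$ with $\max_I\theta-\min_I\theta\le4^{-j}$ for every $j$ and every node $I$ at depth $j$. For $\tau=1/2$, we have $\mathcal R(\mathcal H,0)\le C\sqrt n$.*

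*Proof.* Put $G_i=F_i-1/2$, $a_j=2\cdot4^{-j}$, and
$$S_I(t)=|I|^{-1/2}\sum_{i\in I}\big(1\{y_i\le t\}-\tfrac12\big),\qquad g_I(t)=ES_I(t).$$

**Step 1: the estimator.** For each $t\in[0,1]$, start at the root and apply the following rule at a node $I$ of depth $j$.

- If $S_I(t+a_j)\le2$, set $\chi_i(t)=1$ for all $i\in I$.
- Otherwise, if $S_I(t-a_j)\ge-2$, set $\chi_i(t)=0$ for all $i\in I$.
- Otherwise, apply the rule to each child.

The first case always applies at a leaf, so the rule terminates. Put $\tilde\theta_i=\int_0^1\chi_i$. Since $G_i$ is nondecreasing, $\int_0^{\tilde\theta_i}G_i\le\int_0^1G_i\chi_i$. Therefore
$$M_{1/2}(\tilde\theta)\le\sum_i\int_0^1\big[G_i(t)_+\chi_i(t)+\{-G_i(t)\}_+\{1-\chi_i(t)\}\big]dt.$$
We bound the first part. The second follows by reversing the signs and using maxima in place of minima.

Let $u_I=\min_I\theta^*$. Let $\mathcal E_I(t)$ be the event that $I$ is reached and $S_I(t+a_j)\le2$. The first part has mean
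$$\sum_I\int_{u_I}^1\mathrm{pr}\{\mathcal E_I(t)\}\sum_{i\in I}G_i(t)_+\,dt. \tag{8}$$

**Step 2: a potential.** For $I$ at depth $j$, define
$$s_I=u_I+2a_j,\qquad x_I=g_I(u_I+a_j)\ge0,\qquad z_I=g_I(s_I)\ge x_I.$$
Every child $I'$ has $s_{I'}\le u_I+a_j$. For each $t$, the average of $g_{I'}(t)$ over the children is $g_I(t)/4$. So the average of $z_{I'}$ over the children is at most $x_I/4$.

Let $\varphi(z)=z/(1+z)$. Let $\Phi_j\in[0,1]$ be the average of $\varphi(z_I)$ over the nodes at depth $j$, and put $\Phi_{J+1}=0$. By concavity,
$$\Phi_{j+1}\le16^{-j}\sum_{I\text{ at depth }j}\varphi(x_I/4). \tag{9}$$

**Step 3: one node.** Let $I_0,\dots,I_j=I$ be the path from the root. Cover $[u_I,1]$ by
$$T_0=[u_I,s_I],\qquad T_\ell=(s_{I_{j-\ell+1}},s_{I_{j-\ell}}]\quad(1\le\ell\le j).$$
Then $|T_\ell|\le2a_{j-\ell}=4^{\ell-j+1}$.

Let $t\in T_\ell$ with $\ell\ge2$. Reaching $I$ requires $S_{I_m}(t-a_m)<-2$ for all $j-\ell<m<j$. These $\ell-1$ statistics have nonnegative means, because $t>s_{I_m}$. Their sum is a sum of independent variables whose squared ranges add to at most
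$$\sum_{m,m'}4^{-|m-m'|}\le2(\ell-1).$$
By Hoeffding's inequality, $I$ is reached with probability at most $e^{-4(\ell-1)}$. This bound holds trivially for $\ell\le1$ as well.

Put $g=g_I(t+a_j)$ and $Z=g_I(s_{I_{j-\ell}})$. Both are at least $x_I$. Hoeffding's inequality also gives $\mathrm{pr}\{S_I(t+a_j)\le2\}\le e^{-2(g-2)_+^2}$. Taking the geometric mean of the two bounds,
$$\mathrm{pr}\{\mathcal E_I(t)\}\le Ce^{-2\ell}(1+g)^{-2}.$$
Both $t+a_j$ and $s_{I_{j-\ell}}$ are at least $\max\{t,\max_I\theta^*\}$, so $\sum_{i\in I}G_i(t)_+\le\sqrt{|I|}\min\{g,Z\}$. The integrand in (8) is therefore at most
$$C\sqrt{|I|}\,e^{-2\ell}\frac{\varphi(Z)}{1+x_I}\le C\sqrt{|I|}\,e^{-2\ell}\{\varphi(Z)-\varphi(x_I/4)\}.$$
The last step uses $Z\ge x_I$ and the identity $\varphi(Z)-\varphi(x/4)=(Z-x/4)/\{(1+Z)(1+x/4)\}$.

**Step 4: summation.** Over the depth-$j$ descendants of $I_{j-\ell}$, the average of $Z$ is $4^{-\ell}z_{I_{j-\ell}}$. By concavity, the average of $\varphi(Z)$ over all nodes at depth $j$ is at most $\Phi_{j-\ell}$. Using (9) and $\sqrt{|I|}=4^{-j}\sqrt n$, we bound (8) by
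$$C\sqrt n\sum_{\ell=0}^J(4e^{-2})^\ell\sum_{j=\ell}^J(\Phi_{j-\ell}-\Phi_{j+1})\le C\sqrt n\sum_{\ell\ge0}(\ell+1)(4e^{-2})^\ell\le C\sqrt n.\qquad∎$$

### C.2 The Example

The construction follows the pattern of the least squares counterexamples of Zhang (2013) and Chatterjee (2014). Put $\epsilon=1/n$ and
$$B=\Big\{\sum_Ic_I\mathbf 1_I:|c_I|\le4^{-\mathrm{depth}(I)}\Big\},\qquad K=\{\epsilon s(2\cdot\mathbf 1+w):s\in[0,1],\ w\in B\}.$$
The set $K$ is compact and convex. Every $w\in B$ has $\|w\|_\infty\le4/3$ and oscillates by at most $\frac23\,4^{-j}$ on a node at depth $j$. Thus $K\subset4\epsilon\mathcal H$. Lemma C.1 and rescaling give
$$\mathcal R(K,f)\le\mathcal R(K,0)\le C\epsilon\sqrt n.$$

Let $J\ge20$ and $p=J/(8\sqrt n)$, so that $\epsilon\le p<1$. Let the $y_i$ be independent, equal to $4\epsilon$ with probability $(1-p)/2$ and to zero otherwise. The median vector is $0\in K$. The $i$th term of (1) at $x\in[0,1]$ is at least $px/2$, and it is at least $x/4$ when $x\ge8\epsilon$. It is therefore at least $x^2/16$, so G($\kappa$) holds.

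Let $\zeta_i=1$ if $y_i>0$, and $\zeta_i=-1$ otherwise. On $K$ we have $2\hat M_{1/2}(\theta)=-\zeta^\top\theta$. Put
$$X=\sup_{w\in B}\zeta^\top(2\cdot\mathbf 1+w)=2\sum_i\zeta_i+\sum_I4^{-\mathrm{depth}(I)}\Big|\sum_{i\in I}\zeta_i\Big|.$$
If $X>0$, every minimizer has $s=1$. All its coordinates are then at least $2\epsilon/3$, and its loss is at least $np\epsilon/3$.

Couple $\zeta$ with $\xi$ so that $E\|\zeta-\xi\|_1=np$. The function $X$ is $(10/3)$-Lipschitz in $\ell_1$. Khintchine's inequality $E|\sum_{i\in I}\xi_i|\ge\sqrt{|I|/2}$ gives
$$EX\ge(J+1)\sqrt{n/2}-\tfrac{10}3np\ge J\sqrt n/4.$$
Bounded differences give $\mathrm{var}(X)\le12n$, so $\mathrm{pr}(X\le0)\le192/J^2\le1/2$. Hence $\mathcal U(K,f)\ge\epsilon J\sqrt n/48$ for all $f\le\kappa$. Finally, $\mathcal R(K,f)>0$ by Theorem 1. ∎

## Appendix D. Proofs of Theorem 4 and Proposition 7

**Lemma D.1.** *Let $F$ have clipped quantile function $Q$. For measurable $q:(0,1)\to[0,1]$, put*
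$$m=\int\!\!\int_{Q(\tau)}^{q(\tau)}\{F(t)-\tau\}\,dt\,d\nu(\tau),\qquad d=\int|q-Q|\,d\nu.$$

*(a) Under (2), $m\ge(d-Ah)_+^2/(4A)\ge d^2/(8A)-Ah^2/4$.*

*(b) Let $\nu$ be uniform on $(0,1)$, let $F$ be supported on $[0,1]$, and let $\hat F$ be the distribution function of $q(U)$. Then $W_1^2(\hat F,F)\le\int(\hat F-F)^2\le2m$. The second inequality is an equality if $q$ is nondecreasing.*

*Proof.* (a) Let $S_t$ be the set of levels for which $t$ lies strictly between $Q(\tau)$ and $q(\tau)$. By Fubini's theorem,
$$d=\int_0^1\nu(S_t)\,dt,\qquad m=\int_0^1\!\!\int_{S_t}|F(t)-\tau|\,d\nu\,dt.$$
By (2), the inner integral is at least
$$\int_0^\infty\{\nu(S_t)-A(2s+h)\}_+\,ds=\frac{\{\nu(S_t)-Ah\}_+^2}{4A}.$$
Jensen's inequality in $t$ gives the first bound. The second follows from $d^2\le2(d-Ah)_+^2+2A^2h^2$.

(b) We have
$$m=\int_0^1\!\!\int_0^1\{F(t)-\tau\}\big[1\{q(\tau)>t\}-1\{\tau>F(t)\}\big]\,d\tau\,dt.$$
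The set $\{\tau:q(\tau)>t\}$ has length $1-\hat F(t)$. The inner integral is smallest when this set is $(\hat F(t),1)$, and it then equals $\{\hat F(t)-F(t)\}^2/2$. Finally, $W_1=\int_0^1|\hat F-F|$, so the Cauchy–Schwarz inequality gives the remaining bound. ∎

**Proof of Theorem 4.** The hypothesis on the objective gives
$$\int M_\tau(\hat\theta)\,d\nu\le\int\sup_{v\in K}(M_\tau-2\hat M_\tau-2\,\mathrm{pen})(v)\,d\nu+2\int(\hat M_\tau+\mathrm{pen})(\theta^\circ)\,d\nu.$$
The last term has the expectation shown in the theorem. For the other term, apply (5) at each level with $g=M_\tau+2\,\mathrm{pen}$. By Fubini's theorem, its expectation is at most
$$E\int\sup_{v\in K}\big[4\xi^\top\{v-Q(\tau)\}-M_\tau(v)-2\,\mathrm{pen}(v)\big]\,d\nu. \tag{10}$$

Fix $\xi$ and $\epsilon>0$. Let $v(\tau)$ be the first $\epsilon$-maximizer in a fixed countable dense subset of $K$. This choice is measurable. Put $\bar v=\int v(\tau)\,d\nu$. Convexity gives $\bar v\in K$ and $\int\mathrm{pen}\{v(\tau)\}\,d\nu\ge\mathrm{pen}(\bar v)$. Lemma D.1(a), summed over coordinates, gives
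$$\int M_\tau\{v(\tau)\}\,d\nu\ge\frac{\|\bar v-\mu\|^2}{8A}-\frac{nAh^2}4.$$
The linear term in (10) integrates to $4\xi^\top(\bar v-\mu)$. Take the supremum over $\bar v\in K$ and let $\epsilon\downarrow0$. ∎

**Remark 3.** If $\nu$ is finitely supported, the same proof allows a different compact convex set $K_\tau$ at each level. With $\mathrm{pen}=0$, the supremum in Theorem 4 then runs over $\sum_\tau\nu(\{\tau\})K_\tau$.

**Proof of Proposition 7.** Put $K_\tau=K\cap\{M_\tau\le t^2\}$. Proposition 1 of MPC, which needs no growth condition, states that
$$\mathrm{pr}[M_\tau\{\hat\theta(\tau)\}>t^2]\le2RW(K_\tau)/t^2.$$
By choosing measurable near-maximizers as above, it suffices to show that $\Delta^2(\int v\,d\nu-\mu)\le C't^2$ whenever $v(\tau)\in K_\tau$ for all $\tau$.

Fix $i$, and let $m_i$ be its contribution to $\int M_\tau\{v(\tau)\}\,d\nu$. Clip $v_i(\tau)$ to the interval $[Q_i(a-\eta),Q_i(b+\eta)]$, which has length at most one. After a translation, Lemma D.1(a) applies to the clipped function with $A=1/(b-a)$ and $h=0$. Outside the interval, $|F_i-\tau|\ge\eta$. Hence
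$$\int|v_i-Q_i|\,d\nu\le2\sqrt{Am_i}+m_i/\eta.$$
Since $\sqrt\psi$ is subadditive, $\psi(\int|v_i-Q_i|\,d\nu)\le(8A+2/\eta)m_i$. Sum over $i$ and use $\sum_im_i\le t^2$. ∎

## Appendix E. Proofs of Theorem 5 and Corollary 6

### E.1 Proof of Theorem 5

Theorem 4 and (F1) give $\bar{\mathcal U}(K)\le4\Gamma(K,1/32)\le128\Gamma(K,1)$. By Corollary B.2, it remains to construct, for each $\sigma\in(0,1]$, a $\sigma$-experiment with cost at most $C\bar{\mathcal R}(K)$.

**Step 1: the laws.** Let the $Z_i$ be independent, with density $p_\sigma(z)$ proportional to $e^{-|z-1/2|/\sigma}$ on $[0,1]$. Let $z_\tau$ be their $\tau$-quantile. Put
$$b(z)=z(1-z)/2,\qquad T_x(z)=z+xb(z),\qquad y_i=T_{\theta_i}(Z_i).$$
For $x\in[0,1]$, the map $T_x$ is a bijection of $[0,1]$ with derivative in $[1/2,3/2]$. Therefore
$$Q(\tau)=z_\tau\mathbf 1+b(z_\tau)\theta.$$
This is a convex combination of $\mathbf 1$, $\theta$ and $0$, so it lies in $K$.

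**Step 2: divergences.** The density of $T_x(Z)$ at $y$ is $p_\sigma(z)/T_x'(z)$, where $z=T_x^{-1}(y)$. At fixed $y$, we have $|\partial z/\partial x|\le1/4$, and the total derivative of $\log T_x'(z)$ in $x$ has absolute value at most $3/2$. The log density is thus Lipschitz in $x$ with constant $1/(4\sigma)+3/2\le2/\sigma$. By (F3), these laws form a $\sigma$-experiment.

**Step 3: cost.** We have $p_\sigma(z)\ge1/(4\sigma)$ for $|z-1/2|\le\sigma/2$. So the set $\Lambda=\{\tau:|z_\tau-1/2|\le\sigma/4\}$ has length at least $1/8$. For $\tau\in\Lambda$, we have $b(z_\tau)\ge3/32$, and the density of $y_i$ is at least $1/(6\sigma)$ within $\sigma/8$ of $Q_i(\tau)$. As in (7),
$$M_\tau(v)\ge\frac\sigma{96}\,d_\sigma^2\{v,Q(\tau)\}\qquad(v\in\mathbb R^n,\ \tau\in\Lambda).$$

Given an estimator $\tilde\theta(\cdot)$, draw $\tau$ uniformly from $\Lambda$ and put $\check\theta=\{\tilde\theta(\tau)-z_\tau\mathbf 1\}/b(z_\tau)$. Since $\psi(x/b)\le\psi(x)/b^2$ for $0<b\le1$,
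$$\sigma E\,d_\sigma^2(\check\theta,\theta)\le CE\int_0^1M_\tau\{\tilde\theta(\tau)\}\,d\tau.$$
The cost is therefore at most $C\bar{\mathcal R}(K)$. ∎

### E.2 Proof of Corollary 6

**Upper bounds.** Lemma B.1 of Guntuboyina et al. (2020) bounds the Gaussian width of $\{\delta:\mathrm{TV}^{(r)}(\delta)\le V,\ \|\delta\|\le t\}$ by
$$C_rt(\sqrt nV/t)^{1/(2r)}+C_rt\sqrt{\log(en)}.$$
Rademacher width is at most $\sqrt{\pi/2}$ times Gaussian width. Take $V=1$ and $t=n^{1/(4r+2)}$, and let $Z$ be the supremum of $\xi^\top\delta$ over this set. Then $EZ\le C_rt^2$, and $EZ^2\le C_rt^4$ by (F2). By homogeneity, $\xi^\top\delta\le Z\{\mathrm{TV}^{(r)}(\delta)+\|\delta\|/t\}$ for every $\delta$. Hence
$$4\xi^\top\delta-\frac{\|\delta\|^2}{8A}\le4Z\,\mathrm{TV}^{(r)}(\delta)+\frac{32AZ^2}{t^2}. \tag{11}$$

For the constrained estimator, use Remark 3 with $\theta^\circ=Q$. There $\delta=v-\mu$ satisfies $\mathrm{TV}^{(r)}(\delta)\le2\bar V$, so (11) gives the claim.

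For the penalized estimator, apply Theorem 4 with $K=[0,1]^n$ and $\theta^\circ=Q$. Since $\mathrm{TV}^{(r)}(\mu)\le\bar V$, the risk is at most
$$4\lambda\bar V+\frac{nAh^2}4+E\sup_{\|\delta\|_\infty\le1}\Big\{4\xi^\top\delta-\frac{\|\delta\|^2}{8A}-2\lambda\,\mathrm{TV}^{(r)}(\delta)\Big\}.$$
Choose $\lambda_r$ so that $\lambda/2\ge EZ+t^2$. On the event $Z\le\lambda/2$, the supremum is at most $32AZ^2/t^2$ by (11). By (F2), the complement contributes at most $4ne^{-t^2/8}\le C_r$. Since (2) forces $A\ge1/2$, the claim follows.

**Lower bound.** Use the laws of Section E.1 with $\sigma=1$. They belong to the model whenever $\theta\in[0,1]^n$ and $\mathrm{TV}^{(r)}(\theta)\le V$, and their divergences are at most $4\|\theta-\theta'\|^2$. Also $Ey_i=1/2+\beta\theta_i$, where $\beta=Eb(Z_1)>0$ is an absolute constant. Since $W_1$ bounds the difference of means, any $(\tilde F_i)$ yields an estimator with
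$$\|\tilde\theta-\theta\|^2\le\beta^{-2}\sum_iW_1^2(\tilde F_i,F_i).$$

Let $\phi\ge0$ be a nonzero smooth function supported in $(0,1)$, and let $m=\lceil n^{1/(2r+1)}\rceil$. For $\omega\in\{0,1\}^m$, put
$$\theta_i^\omega=am^{-r}\sum_{k=0}^{m-1}\omega_k\,\phi(mi/n-k).$$
For a small constant $a=a(r,V)>0$, these vectors lie in $[0,1]^n$ and have $\mathrm{TV}^{(r)}(\theta^\omega)\le a\|\phi^{(r)}\|_\infty\le V$. The bumps have disjoint supports, and for large $n$ each has squared norm of order $a^2$. Neighbouring hypotheses therefore have bounded divergence. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) gives $\sup_\omega E\|\tilde\theta-\theta^\omega\|^2\ge c_{r,V}\,m$. ∎
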